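\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\sm}{\mathsf m}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\dv}{div}

\title[Stability of strong relativistic shocks]
{Causal relativistic viscosity:\\ Shock profiles and Riemann solutions of every strength are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

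\begin{abstract}
A viscous model captures a shock wave only if the shock profile survives perturbation. For causal relativistic dissipation, the available stability theorems concern weak shocks. We study the Lorentz invariant model $\partial_\nu T^{\mu\nu}=\varepsilon\Box u^\mu$ of Chaddha and Reintjes in one space dimension, with pressure $p=\sigma^2\rho$ and any sound speed $0<\sigma<1$. We prove that the profile of every Lax shock is nonlinearly asymptotically stable, however large its Lorentz factor. The perturbation is small in $H^1$, and need neither be integrable nor have zero mass. No spectral hypothesis is made. More generally, we prove that the viscous wave pattern of every Riemann problem is stable once its waves are separated and spread out, with no restriction on the size of the shocks or rarefactions. This yields a zero viscosity limit with an explicit rate, valid for all time. The proof rests on an explicit Lyapunov current which vanishes on all translates of a shock profile.
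\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

Viscosity replaces a shock discontinuity by a smooth travelling wave, its profile. For this wave to be seen in an experiment or a computation, it has to be stable. In classical gas dynamics the stability theory goes back to Goodman \cite{G1} and to Matsumura and Nishihara \cite{MN1}. For the barotropic Navier--Stokes equations, He and Huang \cite{HH} treated shocks of any amplitude under perturbations of zero mass, and Chang \cite{Ch} treated two strong shocks that start far apart. Kang, Vasseur and Wang \cite{KVW} proved the stability of a weak shock combined with a weak rarefaction; a large rarefaction is allowed in the recent work \cite{HKLO} on an inflow problem. For general relaxation systems, Mascia and Zumbrun \cite{MZ} reduced the stability of strong shocks to a spectral condition, which has to be checked separately.

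In Relativity the dissipation must also be Lorentz invariant and causal. Such theories were introduced by Freist\"uhler and Temple \cite{FT}, by Bemfica, Disconzi and Noronha \cite{BDN}, and by Kovtun \cite{Ko}. Much less is known about the stability of their shocks. B\"arlin \cite{Ba} proved spectral stability of weak shocks for a class of hyperbolically regularized conservation laws. Sroczinski and Zumbrun \cite{SZ} showed that spectral stability implies nonlinear stability for weak shocks of second order hyperbolic systems in two or more space dimensions. We are not aware of a proof of stability for strong shocks in any of these theories.

Chaddha and Reintjes \cite{CR} proposed a particularly simple causal model,
\begin{equation}\label{model}
\partial_\nu T^{\mu\nu}=\varepsilon\,\Box u^\mu,\qquad T^{\mu\nu}=(\rho+p)u^\mu u^\nu+p\,\eta^{\mu\nu},\qquad u^\mu u_\mu=-1,
\end{equation}
as a tool for the study of shock waves at small viscosity $\varepsilon>0$. In one space dimension they showed that exactly the Lax shocks have profiles, and they obtained global solutions near constant states. LeFloch and Pascual-de-Zulueta \cite{LP} replaced $\varepsilon$ by $\varepsilon\sqrt{t^2-x^2}$, constructed self-similar solutions for large Riemann data and general pressure laws, and proved their convergence as $\varepsilon\to0$. Both works leave open the dynamical question: \textit{Do the solutions of \eqref{model} that start near a shock profile, or near the wave pattern of a Riemann problem, exist for all time and approach that pattern, whatever its strength?}

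We answer this question affirmatively in one space dimension for the pressure law
\begin{equation}\label{eos}
p=\sigma^2\rho,\qquad 0<\sigma<1,
\end{equation}
which is the setting of the Smoller--Temple theory of relativistic shocks \cite{ST} and includes pure radiation, $\sigma^2=1/3$.

\begin{itemize}[leftmargin=.9cm]
\item[(I)] Theorem \ref{T1} states that the profile of every Lax shock is asymptotically stable up to a shift. There is no restriction on the strength of the shock or on the mass of the perturbation.
\item[(II)] Theorem \ref{T2} extends this to the wave pattern of every Riemann problem. Shocks and rarefactions may both be arbitrarily large.
\item[(III)] Corollary \ref{C3} deduces the zero viscosity limit to every Riemann solution, for well-prepared data, with a rate.
\item[(IV)] The key step is Proposition \ref{Pweights}, an explicit Lyapunov inequality for the flow linearized at an arbitrary profile.
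\end{itemize}

The method is as follows. In the rest frame of the shock, the viscous fluxes of energy and momentum are constant along the profile. For any nearby solution, their deviations from these constants solve a linear $3\times3$ hyperbolic system exactly. They are square integrable regardless of the mass of the perturbation, and they do not see the position of the shock. We find a positive stationary solution of this system and use it as a weight. Dissipativity then reduces to one scalar inequality, which holds at every amplitude. Flux variables of this kind go back to Goodman \cite{G2}, and weighted energies for shocks to \cite{G1,MN1}. Weighting by a positive solution is the general relative entropy method of Michel, Mischler and Perthame \cite{MMP}. That method normally requires nonnegative exchange rates, whereas one of our rates is negative. We also use compensating terms in the manner of Shizuta and Kawashima \cite{SK}, and the relative entropy of Dafermos \cite{Da} for rarefactions.

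Our results have three limitations. The pressure is linear, while \cite{CR} allows convex pressure laws. The perturbations are small, with a threshold that depends on the waves. The waves of a composite pattern must be separated, and the rarefactions spread out, at the initial time.

\section{Statement of Results}\label{S2}

We work in $1+1$ dimensions with $\eta=\operatorname{diag}(-1,1)$ and $\Box=-\partial_t^2+\partial_x^2$, and we assume \eqref{eos}. Write $u=(\cosh\theta,\sinh\theta)$, and set
\[
U=(\rho,\theta),\qquad \bU=(\rho,\theta,\theta_t,\theta_x).
\]
Cauchy data consist of $\rho>0$, $\theta$ and $\theta_t$, and so determine $\bU(0)$. By a solution we mean one with $\rho>0$ and $\bU-\bU(0)\in C_tH^2_x\cap C^1_tH^1_x$. The scaling $(t,x)\to(t,x)/\varepsilon$ removes the viscosity, so we take $\varepsilon=1$ except in Corollary \ref{C3}.

\subsection{Shock profiles}
Every Lax shock, of speed $s$ say, has a profile $\bU^S(x-st)$; see \cite{CR} or Section \ref{S3}. We normalize it so that $\theta^S(0)$ is the mean of the two end values.

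\begin{Thm}\label{T1}
For every Lax shock there exist $\delta_0,C>0$ with the following property. Assume $\bU(0)-\bU^S\in H^2$ and $\delta\equiv\|\bU(0)-\bU^S\|_{H^1}\le\delta_0$. Then \eqref{model} has a unique global solution, and there is a $C^1$ shift $X(t)$ such that $W=\bU-\bU^S(x-X(t))$ satisfies
\[
\sup_{t\ge0}\|W\|_{H^1}^2+\int_0^\infty\big(\|W_x\|_{L^2}^2+|X'-s|^2\big)\,dt\le C\delta^2,
\]
and $\|W(t)\|_{L^\infty}+|X'(t)-s|\to0$ as $t\to\infty$.
\end{Thm}

\subsection{Riemann solutions}
Let $U_L,U_R$ be any states of positive density. By \cite{ST}, the Riemann problem for the relativistic Euler equations has a unique Lax solution $U^{\rm Riem}(x/t)$. It consists of a $1$-wave from $U_L$ to a state $U_M$ of positive density, and a $2$-wave from $U_M$ to $U_R$. Each wave is a Lax shock or a rarefaction; an absent wave counts as a rarefaction of zero strength. The characteristic speeds are $\lambda_{1,2}=\tanh(\theta\mp\operatorname{artanh}\sigma)$.

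Given $0<\omega\le1$ and $d>0$, put $d_1=-d$, $d_2=d$, and define viscous waves $\bar\bU^i$ as follows.
\begin{itemize}[leftmargin=.6cm]
\item If the $i$-wave is a shock of speed $s_i$, then $\bar\bU^i=\bU^{S}(x-X_i(t))$ is its profile, placed at a position $X_i(t)$.
\item If the $i$-wave is a rarefaction with edge speeds $\lambda^l\le\lambda^r$, then $\bar U^i$ is the smooth Euler solution with values on this rarefaction curve and with
\begin{equation}\label{rare}
\lambda_i(\bar U^i(0,x))=\tfrac12(\lambda^r+\lambda^l)+\tfrac12(\lambda^r-\lambda^l)\tanh\big(\omega(x-d_i)\big),
\end{equation}
as in \cite{MN2}. We set $\bar\bU^i=(\bar\rho^i,\bar\theta^i,\bar\theta^i_t,\bar\theta^i_x)$.
\end{itemize}
The wave pattern is $\bar\bU=\bar\bU^1+\bar\bU^2-(U_M,0,0)$. Let $\bar\bU_0$ be its value at $t=0$ when the shocks are placed at $d_i$.

\begin{Thm}\label{T2}
For all $U_L,U_R$ there exist $\delta_0,C>0$ with the following property. Let $0<\delta\le\delta_0$, let $\omega\le\omega_0(\delta)$ and let $d\ge d_0(\delta,\omega)$. Assume $\bU(0)-\bar\bU_0\in H^2$ and $\|\bU(0)-\bar\bU_0\|_{H^1}\le\delta$. Then \eqref{model} has a unique global solution, and there are $C^1$ shock positions $X_i$, with $|X_i(0)-d_i|\le C\delta$, such that $W=\bU-\bar\bU$ satisfies
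\begin{equation}\label{main1}
\sup_{t\ge0}\|W\|_{H^1}^2+\int_0^\infty\Big(\|W_x\|_{L^2}^2+\sum_{\rm shocks}|X_i'-s_i|^2\Big)dt\le C\delta^2,
\end{equation}
\begin{equation}\label{main2}
\lim_{t\to\infty}\Big(\|W(t)\|_{L^\infty}+\sum_{\rm shocks}|X_i'(t)-s_i|\Big)=0 .
\end{equation}
\end{Thm}

Theorem \ref{T1} is the case in which one wave is absent. Then $\omega$ plays no role, and $d$ is a translation. Adding a constant multiple of $\eta^{\mu\nu}$ to $T^{\mu\nu}$ does not change \eqref{model}, so both theorems also hold for $p=\sigma^2(\rho-\rho_*)$, in the region $\rho+p>0$.

\subsection{The zero viscosity limit}
\begin{Corollary}\label{C3}
Fix $\delta,\omega,d$ as in Theorem \ref{T2}. For each $\varepsilon>0$, prescribe data for \eqref{model} which satisfy the hypothesis of that theorem in the variables $(t,x)/\varepsilon$. Then the solutions $U^\varepsilon$ are global, stay in a fixed compact subset of $\{\rho>0\}$, and satisfy
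\[
\|U^\varepsilon(t)-U^{\rm Riem}(\cdot/t)\|_{L^2(\R)}^2\le C\big(\varepsilon+\sqrt{\varepsilon t}\,\big)\qquad\text{for all }t>0,
\]
with $C$ independent of $\varepsilon$ and $t$.
\end{Corollary}

Section \ref{S3} collects basic facts, and Section \ref{S4} constructs the Lyapunov current. Sections \ref{S5} and \ref{S6} give nonlinear estimates near a shock and near a rarefaction, and Section \ref{S7} joins them. Unless stated otherwise, the positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\sigma,U_L,U_R$. We write $\partial$ for the spacetime gradient and $\dv$ for the spacetime divergence.

\section{The Fluid Frame and Shock Profiles}\label{S3}

\subsection{The equations}
Put $k=\sigma^2$, $h=(1+k)\rho$, $v=\tanh\theta$ and $n=(\sinh\theta,\cosh\theta)$, and let
\[
D=u^\mu\partial_\mu,\quad N=n^\mu\partial_\mu,\quad \alpha=D\theta,\quad\beta=N\theta,\quad a=\alpha+\beta,\quad b=\alpha-\beta .
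\]
Then $\partial u=n\,\partial\theta$ and $\partial n=u\,\partial\theta$, so that $\dv u=\beta$, $\dv n=\alpha$ and $\Box u=n\Box\theta+(\beta^2-\alpha^2)u$. The components of \eqref{model} along $u$ and $n$ are
\begin{equation}\label{frame}
D\rho+h\beta=\beta^2-\alpha^2,\qquad h\alpha+kN\rho=\Box\theta .
\end{equation}
In conservation form, \eqref{model} reads
\begin{equation}\label{cons}
\partial_\nu\T^{\mu\nu}=0,\qquad \T^{\mu\nu}=\rho\,u^\mu u^\nu+k\rho\,n^\mu n^\nu-n^\mu\partial^\nu\theta .
\end{equation}
Solving \eqref{frame} for time derivatives gives a first order system
\begin{equation}\label{first}
\bU_t+\mathcal B(\theta)\bU_x=\mathcal G(\bU),\qquad \mathcal G(\rho,\theta,0,0)=0 .
\end{equation}
The matrix $\mathcal B$ has eigenvalues $v,0,\pm1$ and a smooth basis of eigenvectors, so the system is symmetrizable, as observed in \cite{CR}.

\begin{Lemma}\label{Llocal}
If $\bU(0)-\bar\bU_0\in H^2$ and $\inf\rho(0)>0$, there is a unique maximal solution, defined for $0\le t<T_*$. If $\bU$ stays in a compact subset of $\{\rho>0\}$, then $T_*=\infty$.
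\end{Lemma}

\begin{proof}
Apply the standard theory of symmetrizable hyperbolic systems \cite{Ka}, \cite[Ch.~2]{Ma} to $\bU-\bar\bU_0$. It gives a unique local solution, which continues as long as $\bU$ stays in a compact set of admissible states and $\bU_x$ stays bounded. Since
\[
\Box\theta=-(D+N)b-ab=-(D-N)a+ab,
\]
equations \eqref{frame} express $D\rho$, $(D+N)(k\rho+b)$ and $(D-N)(k\rho-a)$ as polynomials in $\rho,a,b$. The speeds of these three transport equations depend only on $\theta$, and $\theta_x$ is a component of $\bU$. So if $\bU$ is bounded, the $x$-derivatives of $\rho$, $k\rho+b$ and $k\rho-a$ solve a diagonal linear system with bounded coefficients and sources. By Gr\"onwall's inequality they are bounded on finite time intervals.
\end{proof}

\subsection{Shock profiles}
The reflection $(x,\theta)\to(-x,-\theta)$ exchanges the two families, so we consider a $1$-shock. Pass to its rest frame. The fluid then moves to the right, from an upstream state $U_-$ to a downstream state $U_+$, and
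\[
0<v_+<\sigma<v_-<1,\qquad (T^{01},T^{11})(U_\pm)=(J,S),\qquad J>0 .
\]
Contracting $\T^{\mu1}$ with $u_\mu$ and with $n_\mu$ shows that, for any solution with $v\ne0$,
\begin{equation}\label{recon}
\rho=\frac{\T^{01}}{v}-\T^{11},\qquad \theta_x=\cosh\theta\,\big(k\rho+v\T^{01}-\T^{11}\big).
\end{equation}
The profile is the stationary solution with $(\T^{01},\T^{11})=(J,S)$. Thus $\rho=J/v-S$ and
\begin{equation}\label{ode}
\theta'=J\cosh\theta\,\frac{(v-v_+)(v-v_-)}{v},\qquad v_+v_-=k,\quad J(v_++v_-)=(1+k)S .
\end{equation}
It is decreasing, $|\theta'|\asymp(\theta_--\theta)(\theta-\theta_+)$, and it converges exponentially at both ends. Along the profile define
\begin{equation}\label{z}
z=-\frac{\theta'\sinh\theta}{J}=\frac{(v_--v)(v-v_+)}{1-v^2}\asymp|\theta'| .
\end{equation}
By \eqref{ode}, $h=J(1-v^2)(1-z)/v$. Since $a=e^\theta\theta'$ and $b=-e^{-\theta}\theta'$, we get
\begin{equation}\label{ab}
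-\frac ah=\frac{z}{(1-v)(1-z)},\qquad \frac bh=\frac{z}{(1+v)(1-z)} .
\end{equation}
Finally, $v_-<1$ and $v_+=k/v_->k$ give $z<(v-k)/(1+v)$. Equivalently,
\begin{equation}\label{m}
k\le m<v,\qquad\text{where } m\equiv\frac{k+z}{1-z}.
\end{equation}
This is the only information on the end states that will enter the Lyapunov inequality.

\section{A Lyapunov Current for the Linearized Flow}\label{S4}

\subsection{Flux variables}
Consider any solution of \eqref{model}. Let a dot denote differentiation along a constant vector $\zeta$, and define
\[
\Psi^\mu=\zeta^1\T^{\mu0}-\zeta^0\T^{\mu1}+\text{const}\equiv\psi_0u^\mu+\psi_1n^\mu,
\]
with an arbitrary constant vector. Set $F=(F_+,F_-,F_0)$, where
\begin{equation}\label{F}
F_0=k\psi_0,\qquad F_\pm=k\psi_0-\dot\theta\pm\psi_1 .
\end{equation}
Then $\dot\theta$ equals $\Gamma=\Gamma(F)\equiv F_0-\frac12(F_++F_-)$. Introduce the future directed causal vectors
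\[
e_\pm=\tfrac12(u\pm n),\qquad e_0=\tfrac{1-k}{k}\,u .
\]

\begin{Lemma}\label{Ltangent}
For $i=+,-,0$ we have
\begin{equation}\label{tangent}
\dv(F_ie_i)=\frac{1-k}{2}\sum_jq_{ij}F_j,
\end{equation}
where
\[
q=\begin{pmatrix}
a-\frac h2&-\frac h2&h-\frac{1+k}{k}a\\[2pt]
-\frac h2&-b-\frac h2&h+\frac{1+k}{k}b\\[2pt]
h-a&h+b&\frac{1+k}{k}(a-b)-2h
\end{pmatrix}.
\]
The columns of $q$ sum to zero, and $qF=h\Gamma\,(1,1,-2)^T+O(|\partial\theta||F|)$.
\end{Lemma}

\begin{proof}
By \eqref{cons}, $\partial_x\Psi^\mu=\dot\T^{\mu0}$ and $\partial_t\Psi^\mu=-\dot\T^{\mu1}$. Hence $D\Psi^\mu=-\dot\T^{\mu\nu}n_\nu$ and $N\Psi^\mu=-\dot\T^{\mu\nu}u_\nu$. In components,
\begin{align*}
D\psi_0+\alpha\psi_1&=-(h-\beta)\dot\theta,& N\psi_0+\beta\psi_1&=\dot\rho+\alpha\dot\theta,\\
D\psi_1+\alpha\psi_0&=-k\dot\rho+N\dot\theta,& N\psi_1+\beta\psi_0&=h\dot\theta+D\dot\theta .
\end{align*}
Eliminating $\dot\rho$ and using \eqref{F}, we obtain
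\begin{align*}
(D+N)F_+&=(1-k)h\Gamma-kaF_+-\tfrac{1-k^2}{k}\,aF_0,\\
(D-N)F_-&=(1-k)h\Gamma+kbF_-+\tfrac{1-k^2}{k}\,bF_0,\\
DF_0&=-k(h-\beta)\Gamma-\tfrac k2\alpha(F_+-F_-).
\end{align*}
Since $\dv(u+n)=a$, $\dv(u-n)=-b$ and $\dv u=\beta$, this is \eqref{tangent}.
\end{proof}

Given smooth weights $w_i(\theta)$, we consider the current
\[
\E[F]=\sum_iw_i(\theta)F_i^2\,e_i .
\]
If $F$ is any solution of \eqref{tangent}, then $\dv\E[F]=\Q(\bU)[F]$, where $\Q(\bU)$ is a quadratic form on $\R^3$ depending smoothly on $\bU$. A forcing $f$ in \eqref{tangent} adds a term $O(|f||F|)$.

\subsection{The Lyapunov inequality}
We return to the rest frame of a $1$-shock.

\begin{Prop}\label{Pweights}
There are smooth positive weights on a neighborhood of $[\theta_+,\theta_-]$ such that, at every point of the profile and for all $F\in\R^3$,
\begin{equation}\label{lyap}
\Q(\bU)[F]\le-c\big(\Gamma^2+|\theta'|\,|F|^2\big).
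\end{equation}
At each end state the three weights are equal, and $\Q[F]$ is a negative multiple of $\Gamma^2$.
\end{Prop}

\begin{proof}
\textit{Step 1: A positive solution.} On the profile we have $\T^{\mu0}=T^{\mu0}$, and
\[
T^{10}=J+\theta'\sinh\theta,\qquad T^{00}=T^{11}+(1-k)\rho=kS+\frac{(1-k)J}{v}+\theta'\cosh\theta .
\]
Therefore
\[
\T^{\cdot0}-k(S,J)=\Big(\frac{(1-k)J}{\sinh\theta}+\theta'\Big)u .
\]
Apply Lemma \ref{Ltangent} to this $\Psi$, with $\zeta=\partial_x$. It shows that $(\phi_+,\phi_-,\phi_0)$ solves \eqref{tangent} along the profile, where
\[
\phi_\pm=\phi\equiv\frac{(1-k)J}{\sinh\theta}(k+z),\qquad \phi_0=\frac{kJ}{\sinh\theta}(1-k-z).
\]
In terms of $m$ from \eqref{m},
\begin{equation}\label{r}
r\equiv\frac{\phi_0}{\phi}=\frac{k(1-km)}{(1-k^2)m}>0,\qquad
\varsigma\equiv1-r=\frac{m-k}{(1-k^2)m}\asymp z .
\end{equation}
So all three components are smooth positive functions of $\theta$, and they coincide at the end states.

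\smallskip
\textit{Step 2: The divergence identity.} Let $\xi_i=F_i/\phi_i$ and $\E_0=\sum_i\phi_i\xi_i^2e_i$. Then
\[
\dv\E_0=\sum_i\big(2\xi_i\dv(F_ie_i)-\xi_i^2\dv(\phi_ie_i)\big)
=-\frac{1-k}{2}\sum_{i\ne j}q_{ij}\phi_j(\xi_i-\xi_j)^2,
\]
because the columns of $q$ sum to zero. With $y_\pm=\xi_\pm-\xi_0$, this is
\begin{equation}\label{gre}
\dv\E_0=-\frac{1-k}{2}\,h\phi\,\big(\kappa_+y_+^2+2y_+y_-+\kappa_-y_-^2\big),
\end{equation}
where, by \eqref{ab} and \eqref{r},
\[
\kappa_\pm=r+\frac{z}{(1\mp v)(1-z)}\Big(1+\frac{1+k}{k}\,r\Big)
=r+\frac{\varsigma\,(1+(1-2k)m)}{1\mp v}.
\]
In particular $\kappa_\pm\ge r>0$ and $\kappa_\pm=1+O(z)$.

\smallskip
\textit{Step 3: The determinant.} Multiplying out, and using $r=1-\varsigma$,
\[
(1-v^2)(\kappa_+\kappa_--1)=\big(1+(1-2k)m\varsigma\big)^2-1+v^2\varsigma(2-\varsigma).
\]
Now use $v>m$ and $m\varsigma=(m-k)/(1-k^2)$. The right hand side is at least
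\[
m\varsigma\,\big[\,2(m+1-2k)-4k(1-k)m\varsigma\,\big]
=\frac{2(1-k)}{1+k}\,m(1+m)\,\varsigma .
\]
Hence $\kappa_+\kappa_--1\ge cz$ along the whole profile. Completing the square in \eqref{gre} gives
\begin{equation}\label{semi}
\dv\E_0\le-c\big((y_++y_-)^2+z|y|^2\big).
\end{equation}

\smallskip
\textit{Step 4: The remaining direction.} The $x$-component of $\sum_i\phi_ie_i$ is the constant $(1-k)J$. Therefore $\E_0^1\ge\frac12(1-k)J\xi_0^2-C|y|^2$. Take $w_i=e^{\gamma\theta}/\phi_i$ with a small constant $\gamma>0$. Since $\theta'\le0$,
\[
\Q[F]=e^{\gamma\theta}\big(\dv\E_0+\gamma\theta'\E_0^1\big)\le-c\big((y_++y_-)^2+z|y|^2+\gamma z\,\xi_0^2\big).
\]
As $\Gamma=\theta'\xi_0-\frac12\phi\,(y_++y_-)$, this proves \eqref{lyap}. At an end state $z=0$ and $\kappa_\pm=1$, which gives the last assertion.
\end{proof}

From now on, $\zeta=\partial_t$ in the rest frame of the shock, and
\[
\Psi=(J,S)-(\T^{01},\T^{11}).
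\]
Then $F$ is a smooth function of $\bU$, and it vanishes on all translates of the profile.

\subsection{The flux behind the shock}
For a constant state $U=U_++(\varrho,\vartheta)$, let $V_\pm=h_+\vartheta\pm\sigma\varrho$. These are the amplitudes of the sound waves that move to the right and to the left relative to the fluid.

\begin{Lemma}\label{Lflux}
After multiplying the weights by a positive constant, we have for such states
\[
\E[F]\cdot n_+=\Lambda V_+^2-\Lambda^{-1}V_-^2+O(|V|^3),\qquad \Lambda=\frac{\sigma+v_+}{\sigma-v_+}>1,
\]
where $n_+$ is the vector $n$ of the state $U_+$.
\end{Lemma}

\begin{proof}
Here $\Gamma=0$, and to first order
\[
\psi_0=-\cosh\theta_+\,(v_+\varrho+h_+\vartheta),\qquad \psi_1=-\cosh\theta_+\,(k\varrho+v_+h_+\vartheta).
\]
Thus $\psi_1\pm\sigma\psi_0=-\cosh\theta_+\,(v_+\pm\sigma)V_\pm$. The weights are equal at $\theta_+$. So, to second order, $\E\cdot n_+$ is a positive multiple of
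\[
F_+^2-F_-^2=\sigma\big[(\psi_1+\sigma\psi_0)^2-(\psi_1-\sigma\psi_0)^2\big].\qedhere
\]
\end{proof}

The inequality $\Lambda>1$ is what will allow us to join a shock to a second wave.

\section{Nonlinear Estimates near a Shock}\label{S5}

The objects of Section \ref{S4} are Lorentz covariant, and we now use them in the original frame, where the $1$-shock has speed $s$. By \eqref{recon} and \eqref{F}, the state is a smooth function $\bU=\Phi(\theta,F)$ near the profile, and the profile itself is $\Phi(\bar\theta,0)$. In particular
\[
\theta_x=G(\theta,F),\qquad G_\theta(\theta_-,0)>0>G_\theta(\theta_+,0),
\]
with $G$ smooth.

In this section $X(t)$ is a $C^1$ curve on which $\theta(t,X(t))=\theta^S(0)$. We write
\[
\bar\bU=\bU^S(x-X(t)),\qquad W=\bU-\bar\bU=(W_1,W_2,Z),\qquad g=|\bar\theta_x|,
\]
where $Z$ collects the last two components. We work on a half line $I=(-\infty,x_0)$ with $x_0\ge X+1$, on which $|W|$ is assumed small. Define the densities
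\begin{gather*}
\sd=\Gamma^2+g|F|^2+|F_x|^2,\qquad
\sm=|W_x|^2+|Z|^2+g\big(|W|^2+|X'-s|^2\big),\\
\se=|W|\,\sm+|W|^3\sm^{1/2}.
\end{gather*}
We have $|F|\lesssim|W|$, and $|\Gamma|\lesssim|Z|$ because $\Gamma$ is a constant multiple of $\theta_t+s\theta_x$. Differentiating the relation that defines $X$ gives
\begin{equation}\label{shift}
X'-s=-\frac{\theta_t+s\theta_x}{\theta_x}(t,X),\qquad\text{so that}\quad |X'-s|\lesssim|F(t,X)| .
\end{equation}
Subtracting \eqref{first} for the profile from \eqref{first} for $\bU$ gives $|\partial W|^2\lesssim\sm$. Hence every smooth function of $(\bar\theta,W)$ that vanishes at $W=0$, for example $F$, has gradient $O(\sm^{1/2})$.

\subsection{Recovering the perturbation from the flux variables}
\begin{Lemma}\label{Lrecon}
With constants independent of $x_0$,
\[
\|W\|_{H^1(I)}\lesssim\|F\|_{H^1(I)},\qquad \int_I\sm\,dx\lesssim\int_I\sd\,dx .
\]
\end{Lemma}

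\begin{proof}
Let $w=W_2=\theta-\bar\theta$ and $y=w_x$. Then
\begin{align*}
w_x&=A_1w+O(|F|),& w(X)&=0,\\
y_x&=A_2y+O\big(|F_x|+g(|w|+|F|)\big),& y(X)&=O(|F(X)|),
\end{align*}
where $A_1=\int_0^1G_\theta(\bar\theta+\tau w,0)\,d\tau$ and $A_2=G_\theta(\theta,F)$. Both coefficients are bounded, and $A_j\operatorname{sgn}(x-X)\le-c$ for $|x-X|\ge C$. So, when these equations are solved outward from $X$, their kernels are $O(e^{-c|x-x'|})$.

Young's inequality gives $\|w\|_{H^1(I)}\lesssim\|F\|_{L^2(I)}$. Since $W=\Phi(\theta,F)-\Phi(\bar\theta,0)$,
\begin{equation}\label{WF}
|W|\lesssim|w|+|F|,\qquad |W_x|\lesssim|y|+|F_x|+g(|w|+|F|),\qquad |Z|\lesssim|y|+|\Gamma| .
\end{equation}
The first estimate follows.

For the second, put $\D_I=\int_I\sd\,dx$. As $g\ge c$ on $[X-1,X+1]$, we have
\[
|F(x)|^2\lesssim(1+|x-X|)\,\D_I\qquad\text{on }I .
\]
The kernel bound gives the same estimate for $w^2$. Since $g$ decays exponentially, $\int_Ig(w^2+|F|^2)\,dx\lesssim\D_I$. The equation for $y$ now yields $\|y\|_{L^2(I)}^2\lesssim\D_I$, and \eqref{shift} yields $|X'-s|^2\lesssim\D_I$. We conclude by \eqref{WF}.
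\end{proof}

\subsection{The cubic terms}
Far from the shock, $\sm$ does not control $|W|^2$. So the cubic terms in $\dv\E[F]$ cannot simply be absorbed, and we remove them by a normal form. Write $f\simeq0$ if $f=\dv\mathcal C+O(\se)$, where $\mathcal C=O(|W|^3)$ is a smooth function of $(\bar\theta,W)$.

\begin{Lemma}\label{Lcubic}
$\Q(\bU)[F]-\Q(\bar\bU)[F]\simeq0$.
\end{Lemma}

\begin{proof}
The left hand side is a smooth function $P(\bar\theta,W)$ which vanishes to third order at $W=0$. Let $\pi_\pm$ be the affine functions of $\bar\theta$ with $\pi_\pm(\theta_\pm)=1$ and $\pi_++\pi_-=1$. Then $|\partial\pi_\pm|+\pi_\pm|\bar\theta-\theta_\pm|\lesssim g$, and so
\[
P=\pi_+P(\theta_+,W)+\pi_-P(\theta_-,W)+O(g|W|^3).
\]
The last term is $O(\se)$. Fix one of the two signs and write $\pi=\pi_\pm$.

We claim that $P(\theta_\pm,W)=0$ when $Z=0$. In that case $\bU=(U_\pm,0,0)+W$ is a constant solution, so $\Q(\bU)[F]=\dv\E[F]=0$. Also $\Gamma=0$, so $\Q(U_\pm,0,0)[F]=0$ by Proposition \ref{Pweights}. This proves the claim. Thus $P(\theta_\pm,W)$ is a linear combination of monomials $W_iW_jZ_\mu$, up to $O(|W|^3|Z|)=O(\se)$. Since $Z_\mu=\partial_\mu W_2+O(g|X'-s|)$, it suffices to prove
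\begin{equation}\label{mono}
\pi\,W_iW_j\,\partial_\mu W_l\simeq0 .
\end{equation}

Let $\lambda_1\ne\lambda_2$ be the characteristic speeds at $U_\pm$. Let $Y_1,Y_2$ be the coordinates of $\T^{\cdot0}(\bU)-\T^{\cdot0}(\bar\bU)$ in a corresponding eigenbasis of the Euler flux Jacobian. By \eqref{cons}, there is a constant matrix $L$ such that
\begin{equation}\label{Y}
W=LY+R,\qquad \partial_tY_l+\partial_x(\lambda_lY_l+R_l')=O(g|X'-s|).
\end{equation}
The remainders $R,R'_l$ are smooth functions of $(\bar\theta,W)$ of size $O(|Z|+|W|^2+|\bar\theta-\theta_\pm||W|)$. After multiplication by $\pi$ they are $O(\sm^{1/2}+|W|^2)$.

Consider a product $\pi AB\,\partial_\mu C$ of smooth functions $A,B,C$ of $(\bar\theta,W)$ that vanish at $W=0$. If $A$ or $B$ is a remainder, the product is $O(\se)$. If $C$ is a remainder, we move the derivative onto $\pi AB$ and find that the product is $\simeq0$. So in \eqref{mono} we may replace $W$ by $Y$. By \eqref{Y}, we may also replace $\partial_tY_l$ by $-\lambda_l\partial_xY_l$.

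It remains to treat $\pi Y_iY_j\partial_xY_l$. Clearly $\pi Y_l^2\partial_xY_l\simeq0$. For $i\ne l$,
\[
0\simeq\pi(\partial_t+\lambda_i\partial_x)(Y_i^2Y_l)\simeq(\lambda_i-\lambda_l)\,\pi Y_i^2\partial_xY_l,
\]
and $2\pi Y_iY_l\partial_xY_i\simeq-\pi Y_i^2\partial_xY_l$. This covers all cases.
\end{proof}

\subsection{The full current}
\begin{Prop}\label{Pshock}
There is a current $\J$ such that, wherever $|W|$ is small,
\begin{gather}
c\big(|F|^2+|F_x|^2\big)-C|W|^3\le\J^0\le C\big(|W|^2+|W_x|^2\big),\label{sh1}\\
\dv\J\le-c\,\sd+C\se,\label{sh2}\\
\J=\E[F]+O\big(|W|\sm^{1/2}+\sm+|W|^3\big).\label{sh3}
\end{gather}
\end{Prop}

\begin{proof}
By Proposition \ref{Pweights} and Lemma \ref{Lcubic}, there is $\mathcal C=O(|W|^3)$ with
\begin{equation}\label{lev0}
\dv(\E[F]-\mathcal C)\le-c(\Gamma^2+g|F|^2)+C\se .
\end{equation}

Next differentiate \eqref{tangent} along $\zeta$. Since $\bU=\Phi(\theta,F)$, we have $|\dot\bU|\lesssim|\Gamma|+|\dot F|\lesssim\sm^{1/2}$. So $\dot F$ solves \eqref{tangent} with a forcing of size $|\dot\bU||F|+|\Gamma||\partial F|\lesssim|W|\sm^{1/2}$. As $\Q(\bU)=\Q(\bar\bU)+O(|W|)$, Proposition \ref{Pweights} gives
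\begin{equation}\label{lev1}
\dv\E[\dot F]\le-c\,\dot\Gamma^2+C|W|\sm .
\end{equation}

To control the other components of $\partial F$, use coordinates $(t',x')$ in which the shock is at rest. There \eqref{tangent} reads
\begin{equation}\label{diag}
\dot F_i+\nu_i\,\partial_{x'}F_i=O(B),\qquad B\equiv|\Gamma|+g|F|+|W||Z| .
\end{equation}
The speeds $\nu_i(\theta)$ are $1$, $-1$ and the fluid velocity in this frame. They are distinct and nonzero. For $i\ne j$ and any smooth $f(\theta)$, the current with components $f(\theta)F_i\,(\partial_{x'}F_j,-\dot F_j)$ has divergence
\[
f\,(\nu_i^{-1}-\nu_j^{-1})\,\dot F_i\dot F_j+O(B|\partial F|).
\]
The expression $\dot\Gamma^2-\dot F_0^2-\frac14(\dot F_+^2+\dot F_-^2)$ is a combination of products $\dot F_i\dot F_j$ with $i\ne j$. So a sum $\mathcal N=O(|F||\partial F|)$ of such currents has this expression as its divergence, up to $O(B|\partial F|)$. By \eqref{diag}, $|\partial F|\lesssim|\dot F|+B$. Hence
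\begin{equation}\label{kaw}
\dv\mathcal N\le\dot\Gamma^2-c|\partial F|^2+C\big(\Gamma^2+g|F|^2+|W|\sm\big).
\end{equation}

Set $\J=\E[F]-\mathcal C+\E[\dot F]+\gamma\mathcal N$ with a small constant $\gamma>0$. Then \eqref{lev0}, \eqref{lev1} and \eqref{kaw} give \eqref{sh2}, and \eqref{sh3} is immediate. Finally, the vectors $e_i$ have positive time components and are transversal to $\zeta$. So $\E^0[F]\asymp|F|^2$, and \eqref{tangent} gives $|F|+|\dot F|\asymp|F|+|\partial F|\asymp|F|+|F_x|$. This proves \eqref{sh1}.
\end{proof}

\section{Nonlinear Estimates near a Rarefaction}\label{S6}

Let $\bar U$ be one of the smooth rarefactions \eqref{rare}; a bar marks quantities evaluated on it. Put
\[
\sff=|\partial\bar U|^2+|\partial^2\bar U|+|\partial^3\bar U| .
\]
The following standard bounds are checked in Appendix \ref{App}:
\begin{equation}\label{rbounds}
\bar\beta\ge0,\quad |\partial\bar U|\lesssim\omega,\quad
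\|\sff(t)\|_{L^1}\lesssim\frac{\omega}{1+\omega t},\quad
\int_0^\infty\|\sff(t)\|_{L^2}^2\,dt\lesssim\omega^2 .
\end{equation}
In this section we write $W=\bU-\bar\bU=(\varrho,\vartheta,Z)$, so that $Z=\partial\vartheta$. We set $\sm=|W_x|^2+|Z|^2$ and $V_\pm=\bar h\vartheta\pm\sigma\varrho$. The temperature is $\Theta=\rho^{k/(1+k)}$.

\begin{Prop}\label{Prare}
There is a current $\J$ such that, if $\omega$ and $|W|$ are small,
\begin{gather}
\J^0\asymp|W|^2+|W_x|^2,\qquad \dv\J\le-c\,\sm+C\big(\sff|W|+\sff^2\big),\label{ra1}\\
\J\cdot\bar n=\frac{\sigma}{4\bar h\bar\Theta}(V_+^2-V_-^2)+O\big(|W|\sm^{1/2}+\sm+|W|^3+\sff\big).\label{ra2}
\end{gather}
It is given by the same formula, in terms of $\bU$, $\bar U$ and their derivatives, for both families.
\end{Prop}

\begin{proof}
\textit{Step 1: The perturbation equations.} Let $\sg=|\partial\bar U||W|+\sff$. Subtracting the Euler equations for $\bar U$ from \eqref{frame} gives
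\begin{equation}\label{pert}
D\varrho+\bar hN\vartheta=f_1,\qquad \bar hD\vartheta+kN\varrho-\Box\vartheta=f_2,
\end{equation}
where $D,N$ belong to the solution, and
\[
|f_j|\lesssim|W||Z|+\sg,\qquad |\partial_xf_j|\lesssim(\omega+|W|)\sm^{1/2}+\sff .
\]
It follows that $|\partial W|\lesssim\sm^{1/2}+\sg$. It also follows that $(\varrho_x,\vartheta_x)$ solves \eqref{pert} with right hand sides $O((\omega+|W|)\sm^{1/2}+\sg)$. We call a term \emph{negligible} if it is
\[
O\big((\omega+|W|)\sm+\sg\,\sm^{1/2}+\sff|W|+\sff^2\big).
\]
Note that $\sg^2\lesssim\sff|W|+\sff^2$.

\smallskip
\textit{Step 2: A quadratic current.} Let $\tau=1/(\sigma\bar h)$, and define
\begin{align*}
\K_0&=\bar\Theta^{-1}\Big[\Big(\frac{k\varrho^2}{2\bar h}+\frac{\bar h\vartheta^2}{2}\Big)u+k\varrho\vartheta\,n\Big],\\
\mathcal A&=\tfrac12\big((D\vartheta)^2+(N\vartheta)^2\big)u-D\vartheta N\vartheta\,n-k\varrho\,(N\vartheta\,u-D\vartheta\,n),\\
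\K^\mu[\varrho,\vartheta]&=\K_0^\mu-\bar\Theta^{-1}\vartheta\,\partial^\mu\vartheta+\tau\bar\Theta^{-1}\mathcal A^\mu .
\end{align*}
With $P=\vartheta+\tau D\vartheta$ and $Q=k\varrho-N\vartheta$,
\[
\bar\Theta\,\K=\Big[\frac{P^2}{2\tau}+\frac{\tau Q^2}{2}+\frac{1-\sigma}{2}\Big(\bar h\vartheta^2+\frac{k\varrho^2}{\bar h}\Big)\Big]u+PQ\,n .
\]
Hence $\K^0\asymp\varrho^2+\vartheta^2+|\partial\vartheta|^2$. If the coefficients are frozen and $f_j=0$, then \eqref{pert} gives
\[
\dv\K_0=\bar\Theta^{-1}\vartheta\,\Box\vartheta,\qquad \dv\mathcal A=\bar h\big(k(N\vartheta)^2-(D\vartheta)^2\big),
\]
and therefore
\begin{equation}\label{Kdiv}
\dv\K=-(1-\sigma)\bar\Theta^{-1}\big((N\vartheta)^2+\sigma^{-1}(D\vartheta)^2\big).
\end{equation}
The actual coefficients depend only on $\theta$ and $\bar\rho$, so their gradients are $O(\omega+|W|)$. By Step 1,
\begin{equation}\label{rlev1}
\dv\K[\varrho_x,\vartheta_x]\le-c|Z_x|^2+\text{negligible}.
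\end{equation}

\smallskip
\textit{Step 3: The undifferentiated level.} Here we replace $\K_0$ by the relative entropy current
\[
\mathcal R^\nu=\frac{\bar h}{\bar\Theta}\,\bar u^\nu-\frac h\Theta\,u^\nu-\frac{\bar u_\mu}{\bar\Theta}\big(T^{\mu\nu}-\bar T^{\mu\nu}\big)=\K_0^\nu+O(|W|^3).
\]
By \eqref{frame}, $\dv(hu/\Theta)=(\beta^2-\alpha^2)/\Theta$. The Euler equations give $\bar D\ln\bar\Theta=-k\bar\beta$ and $\bar N\ln\bar\Theta=-\bar\alpha$, and so
\[
\partial_\nu(\bar u_\mu/\bar\Theta)\,T^{\mu\nu}=\frac{\bar\beta}{\bar\Theta}\,(\bar n_\mu\bar n_\nu-k\bar u_\mu\bar u_\nu)T^{\mu\nu}=\frac{(1-k)h}{\bar\Theta}\,\bar\beta\sinh^2\vartheta .
\]
This vanishes when $T$ is replaced by $\bar T$. We obtain the identity
\[
\dv\mathcal R=\frac{\sinh\vartheta}{\bar\Theta}\,\Box\theta+\Big(\frac{\cosh\vartheta}{\bar\Theta}-\frac1\Theta\Big)(\beta^2-\alpha^2)-\frac{(1-k)h}{\bar\Theta}\,\bar\beta\sinh^2\vartheta .
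\]
The last term is nonpositive by \eqref{rbounds}, for a rarefaction of any strength. The middle term and $\sinh\vartheta\,\Box\bar\theta$ are negligible. Let
\[
\tilde\K^\mu=\mathcal R^\mu-\bar\Theta^{-1}\sinh\vartheta\,\partial^\mu\vartheta+\tau\bar\Theta^{-1}\mathcal A^\mu=\K^\mu[\varrho,\vartheta]+O(|W|^3).
\]
Since $\mathcal A=O(|W||Z|)$, the errors in the divergence of the last two terms, caused by the $f_j$ and by the variable coefficients, are negligible. So the computation of \eqref{Kdiv} gives
\begin{equation}\label{rlev0}
\dv\tilde\K\le-c|Z|^2+\text{negligible}.
\end{equation}

\smallskip
\textit{Step 4: The density gradient.} By \eqref{pert},
\[
\varrho_t=-v\varrho_x+O(|Z|+\sg),\qquad \vartheta_{tt}=-\frac{k\varrho_x}{\cosh\theta}+O(|Z|+|Z_x|+\sg).
\]
So the current $\mathcal N=\vartheta_t\,(\varrho_x,-\varrho_t)$ satisfies
\[
\dv\mathcal N=\vartheta_{tt}\varrho_x-\vartheta_{tx}\varrho_t\le-c\varrho_x^2+C\big(|Z|^2+|Z_x|^2+\sg^2\big).
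\]
Set $\J=\tilde\K+\K[\varrho_x,\vartheta_x]+\gamma\mathcal N$, with a small $\gamma>0$ that is the same for both families. Then \eqref{ra1} follows from \eqref{rlev1}, \eqref{rlev0} and Young's inequality. Finally \eqref{ra2} holds because $V_+^2-V_-^2=4\sigma\bar h\varrho\vartheta$.
\end{proof}

\section{Global Existence and Stability}\label{S7}

\subsection{Proof of Theorem \ref{T2}}
Let $v_M$ be the velocity of the state $U_M$. All speeds in the $1$-wave are below $v_M$, and all speeds in the $2$-wave are above it. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
\[
\chi_1=\chi\Big(\frac{x-v_Mt}{\ell}\Big),\qquad\chi_2=1-\chi_1 .
\]
The parameters are chosen in this order: $\ell$ large, $\delta_1$ small, then $\delta$, $\omega$ and $d$.

\smallskip
\textit{Step 1: The bootstrap hypothesis.} For each shock, define $X_i(t)$ by requiring that $\theta(t,X_i(t))$ be the mean of the two end values of $\theta$ for that shock. At $t=0$ there is such a point near $d_i$, with $|X_i(0)-d_i|\lesssim\delta$ when $d$ is large. Suppose that on $[0,T]$ the solution and the $C^1$ curves $X_i$ exist, and that
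\begin{equation}\label{boot}
\|W\|_{H^1}\le\delta_1,\qquad |X_i-d_i-s_it|\le1+\tfrac12|s_i-v_M|\,t,
\end{equation}
where $W=\bU-\bar\bU$. We denote its last two components by $Z$.

Let $\st(t)=C_\omega e^{-c\omega(d+t)}$, where $C_\omega$ may depend on $\omega$ and $\ell$ but not on $d$. On the support of $\chi_i$, the other wave differs from $U_M$ by at most $\st$ in $L^2\cap L^\infty$, together with its derivatives up to order three. For a shock this follows from \eqref{boot}, and for a rarefaction from Appendix \ref{App}. We take $d$ so large that $\st\le\delta_1$. Then $W^i=\bU-\bar\bU^i$ is small on $\operatorname{supp}\chi_i$, and it differs there from $W$ by $O(\st)$ in $H^1$.

By \eqref{shift}, $|X_i'-s_i|\lesssim\delta_1$, so the second inequality in \eqref{boot} is strict. Moreover $|\theta_x(t,X_i)|\ge c$, so the implicit function theorem continues $X_i$ as long as \eqref{boot} holds. It remains to improve the first inequality.

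\smallskip
\textit{Step 2: The functional.} Let $\J_i$ and $\sm_i$ be the current and the density attached to the $i$-th wave by Proposition \ref{Pshock} or \ref{Prare}. For a $2$-shock they are obtained by reflection. We multiply the current of a rarefaction by $4h_M\Theta_M/\sigma$. Define
\[
\mathcal L=\sum_i\int\chi_i\J_i^0\,dx,\qquad \D=\sum_i\int\chi_i\sm_i\,dx .
\]
Each $\chi_i$ is an average of indicator functions of half lines. So Lemma \ref{Lrecon} also holds for integrals with the weight $\chi_i$. With \eqref{sh1} and \eqref{ra1}, this gives
\begin{gather}
c\|W\|_{H^1}^2-C\st\le\mathcal L\le C\|W\|_{H^1}^2+C\st,\label{equiv}\\
\|W_x\|_{L^2}^2+\|Z\|_{L^2}^2+\sum_{\rm shocks}|X_i'-s_i|^2\lesssim\D+\st .\label{Dlow}
\end{gather}
The regularity in Lemma \ref{Llocal} suffices to differentiate $\mathcal L$, and
\begin{equation}\label{Lprime}
\mathcal L'=\sum_i\int\chi_i\dv\J_i\,dx+\frac{1}{\ell\cosh\theta_M}\int\chi'\Big(\frac{x-v_Mt}{\ell}\Big)\,(\J_1-\J_2)\cdot n_M\,dx .
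\end{equation}

\smallskip
\textit{Step 3: The bulk terms.} We use $\|W\|_{L^\infty}^2\le2\|W\|_{L^2}\|W_x\|_{L^2}$, which implies $\|W\|_{L^6}^3\le2\|W\|_{L^2}^2\|W_x\|_{L^2}$. For a shock, this and \eqref{Dlow} give $\int\chi_i\se_i\,dx\lesssim\delta_1\D+\st$. For a rarefaction, and any $\gamma>0$,
\[
\int\chi_i\,\sff_i|W^i|\,dx\lesssim\big(\|W_x\|_{L^2}^{1/2}+\st\big)\|\sff_i\|_{L^1}\lesssim\gamma\D+C_\gamma\|\sff_i\|_{L^1}^{4/3}+\st .
\]
By \eqref{sh2}, Lemma \ref{Lrecon} and \eqref{ra1}, the first sum in \eqref{Lprime} is therefore at most $-c\D+C\mathcal S$, where
\[
\mathcal S=\st+\sum_{\rm rarefactions}\big(\|\sff_i\|_{L^1}^{4/3}+\|\sff_i\|_{L^2}^2\big).
\]

\smallskip
\textit{Step 4: The interface.} In the strip $0\le x-v_Mt\le\ell$, both waves are within $\st$ of $U_M$. Let $V_\pm=h_MW_2\pm\sigma W_1$ and $\sm_0=|W_x|^2+|Z|^2$. By \eqref{sh3}, Lemma \ref{Lflux} and \eqref{ra2},
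\[
\J_1\cdot n_M=\Lambda_1V_+^2-\Lambda_1^{-1}V_-^2+E_1,\qquad
\J_2\cdot n_M=\Lambda_2^{-1}V_+^2-\Lambda_2V_-^2+E_2,
\]
with $|E_i|\lesssim|W|\sm_0^{1/2}+\sm_0+|W|^3+\st$. Here $\Lambda_i>1$ for a shock and $\Lambda_i=1$ for a rarefaction.

If at least one wave is a shock, the difference of the two quadratic forms is
\[
(\Lambda_1-\Lambda_2^{-1})V_+^2+(\Lambda_2-\Lambda_1^{-1})V_-^2\ge c\,(W_1^2+W_2^2).
\]
This absorbs the errors, and we get
\begin{equation}\label{inter}
(\J_1-\J_2)\cdot n_M\ge-C(\sm_0+\st).
\end{equation}
If both waves are rarefactions, the two currents are given by the same formula, with backgrounds that differ by $O(\st)$. So \eqref{inter} holds again. Since $\chi'\le0$, the last term in \eqref{Lprime} is at most $C\ell^{-1}\D+C\st$, with $C$ independent of $\ell$. We fix $\ell$ so large that it is absorbed by the term $-c\D$ of Step 3.

\smallskip
\textit{Step 5: Closing the bootstrap.} We have shown that $\mathcal L'+c\D\le C\mathcal S$. By \eqref{rbounds},
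\[
\int_0^\infty\mathcal S\,dt\lesssim\omega^{1/3}+\st(0)/\omega .
\]
Choose $\omega\le\delta^6$, and then $d$ so large that $\st(0)\le\omega\delta^2$. Since $\|W(0)\|_{H^1}\lesssim\delta$, \eqref{equiv} gives
\[
\sup_{0\le t\le T}\|W\|_{H^1}^2+\int_0^T\D\,dt\le C\delta^2 .
\]
If $\delta_0$ is small compared with $\delta_1$, this improves \eqref{boot}. By continuity, \eqref{boot} holds throughout the life span of the solution. Then $\bU$ stays in a compact subset of $\{\rho>0\}$, and the solution is global by Lemma \ref{Llocal}. Estimate \eqref{main1} follows from \eqref{Dlow}.

Finally, $\|W\|_{L^\infty}^4\lesssim\|W_x\|_{L^2}^2$ is integrable in time. By \eqref{first}, $W_t$ is bounded in $L^2$. Together with the $H^1$ bound, this shows that $t\mapsto W(t)\in L^\infty$ is uniformly continuous. Hence $\|W(t)\|_{L^\infty}\to0$, and then $X_i'\to s_i$ by \eqref{shift}. This proves \eqref{main2}, and with it Theorems \ref{T2} and \ref{T1}. \hfill$\Box$

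\subsection{Proof of Corollary \ref{C3}}
Constants may now depend on $\omega$ and $d$. First let $\varepsilon=1$. By \eqref{main1} and the Cauchy--Schwarz inequality, $|X_i-s_it|\le C(1+\sqrt t)$. So the squared $L^2$ distance between a shifted profile and the corresponding inviscid shock is at most $C(1+\sqrt t)$. For a rarefaction, $\lambda_i(\bar U^i)$ solves Burgers' equation. By $L^1$ contraction it stays within a bounded $L^1$ distance of the centered fan, and hence within a bounded $L^2$ distance. Since $\|W\|_{L^2}\le C$, we obtain
\[
\|U(t)-U^{\rm Riem}(\cdot/t)\|_{L^2}^2\le C(1+\sqrt t),
\]
uniformly over all admissible data. Rescaling by $\varepsilon$ gives the result. \hfill$\Box$

\appendix
\section{Estimates on the Smooth Rarefaction}\label{App}

Assume the strength is nonzero, as otherwise there is nothing to prove. The state $\bar U$ is a smooth function of $\lambda=\lambda_i(\bar U)$, and $\lambda_t+\lambda\lambda_x=0$. The rapidity $\bar\theta$ increases with $\lambda$, so
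\[
\bar\beta=\cosh\bar\theta\,(1-\bar v\lambda)\,\bar\theta_x\ge0 .
\]
Let $y$ be the foot of the characteristic through $(t,x)$, and put
\[
q(y)=\lambda_x(0,y)\asymp\omega e^{-2\omega|y-d_i|}.
\]
Then $dx=(1+tq)\,dy$ and $\lambda_x=q/(1+tq)$. As $|q'|\lesssim\omega q$ and $|q''|\lesssim\omega^2q$, further differentiation gives
\[
\sff\lesssim\frac{q^2}{(1+tq)^2}+\frac{\omega q}{(1+tq)^3}\lesssim\frac{\omega q}{(1+tq)^2}.
\]
The first bound yields
\[
\|\sff(t)\|_{L^1}\lesssim\int\frac{q^2\,dy}{1+tq}+\int\frac{\omega q\,dy}{(1+tq)^2}\lesssim\frac{\omega}{1+\omega t}.
\]
The second yields $\iint\sff^2\,dx\,dt\lesssim\omega^2\int q\,dy\lesssim\omega^2$. This proves \eqref{rbounds}.

For a $2$-rarefaction we have $y\le x-\lambda_2(U_M)t$, and $\lambda_2(U_M)>v_M$. So in the region $x\le v_Mt+\ell$, the difference $\bar U-U_M$ and its derivatives are $O(e^{2\omega(x-\lambda_2(U_M)t-d)})$. This is the tail bound used in Section \ref{S7}. The case of a $1$-rarefaction is symmetric.

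\end{document}
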